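# A SHORT PROOF OF THE RANK ONE CASE OF DWORK'S CONJECTURE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [11], Wan reduced Dwork's conjecture [3] on unit root L-functions to a statement about rank one unit root $\sigma$-modules on $\mathbf{A}^n$, and in [12] he proved that statement. The purpose of this paper is to give a short and self-contained proof of the main theorem of [12]. The Frobenius lifting $\sigma$ is an arbitrary overconvergent one, and the modules may have infinite rank. Definitions are recalled in section 2.

**Theorem 1.1** (Wan [12, Theorem 1.1]). *Let $\phi$ and $\psi$ be nuclear overconvergent $\sigma$-modules over $\mathbf{A}^n/\mathbf{F}_q$. Suppose that $\phi$ is ordinary at the slope zero side and that its unit root part $\phi_{\mathrm{unit}}$ has rank one. Then $L(\psi\otimes\phi_{\mathrm{unit}}^{\otimes k},T)$ is $p$-adic meromorphic for all $k\in\mathbf{Z}$. As $k$ runs over a residue class modulo $q-1$, with its $p$-adic topology, these functions form a strong family.*

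The proof in [12] has two parts. One extends Monsky's trace formula [6], [11, appendix] to infinite rank. The other constructs limits of symmetric powers of $\phi$, and recovers the unit root L-function from an infinite product involving these limits and the exterior powers of $\phi$. Grosse-Klönne [4] carries out the same plan over a general smooth affine base and over weight space. Haessig [5] simplifies the second part for the special lifting $\sigma(X)=X^q$, where Dwork's trace formula suffices. His proof still finds the eigenvalues of the limiting module through a limit of symmetric powers, and cancels the unwanted ones with exterior powers.

We replace both parts by one lemma. A Teichmüller point for $\sigma$ is the fixed point of a contraction of a residue disk. The unit root eigenline at that point is also the fixed point of a contraction. We combine the two into a single contraction $F$, lying over the $q$-th power map. Now the trace of the operator $g\mapsto W\cdot(g\circ F)$ is the value of $W$ at the fixed point of $F$, multiplied by the trace of $g\mapsto g\circ F$. This is Lemma 4.2, and it is proved by reindexing a sum. The second trace never has to be computed, because a geometric series inverts it. The outcome is the following formula.

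**Theorem 1.2.** *In the situation of Theorem 1.1, there are explicit matrices $E_+$ and $E_-$, which are nuclear and overconvergent uniformly in $k$, such that*

$$L(\psi\otimes\phi_{\mathrm{unit}}^{\otimes k},T)=\frac{L_q(E_+,T)}{L_q(E_-,T)}.$$

*Here $L_q$ is the L-function formed with the $q$-th power lifting in place of $\sigma$.*

The right side is handled by Dwork's elementary trace formula, whose proof we include. Thus we need no Monsky trace formula, no differential forms, no symmetric or exterior powers, and no limits or infinite products of L-functions.

The argument makes little use of the rank of $\phi_{\mathrm{unit}}$, and so it also gives the following result. Here $\phi_{\mathrm{unit}}^k$ means that the Frobenius eigenvalues are raised to the $k$-th power.

**Theorem 1.3.** *Let $\phi$ and $\psi$ be as in Theorem 1.1, but allow $\phi_{\mathrm{unit}}$ to have any rank. Then $L(\psi\otimes\phi_{\mathrm{unit}}^{k},T)$ is $p$-adic meromorphic for all $k\in\mathbf{Z}$.*

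For trivial $\psi$, this is Conjecture 6.6 of [12]. It is obtained there, with the help of [11], when $\phi$ has finite rank or is ordinary at every slope. The remaining case is left open there.

Section 2 fixes the notation and section 3 proves Dwork's trace formula. Section 4 treats contractions. Theorems 1.1 and 1.2 are proved in section 5. Section 6 is a supplement proving Theorem 1.3.

Several ideas come from earlier work. If the variables $y$ of section 5 are omitted, our operator is Wan's limiting module [10], [12], twisted by $\psi$ and written in rescaled coordinates. Grosse-Klönne [4], following Coleman, writes the unit root part as a virtual nuclear overconvergent $\sigma$-module. Our geometric series is in the spirit of the reduction in [11, section 5]. Lemma 4.2 is a weak $p$-adic form of the fixed point formula of Atiyah–Bott type [1] that Ruelle [8] used for dynamical zeta functions. The use of a projective action to capture the leading eigenvalue of a matrix product is also familiar in that subject, see [7]. What we add is the treatment of the Frobenius lifting as part of the contraction, and the removal of all eigenvalue computations.

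We do not recover the explicit Newton polygon bounds of [12, section 8], nor the results for log-convergent modules in [5] and [10].

## 2. Nuclear matrices and L-functions

Let $R$ be a complete discrete valuation ring of characteristic zero, with uniformizer $\pi$ and residue field $\mathbf{F}_q$ of characteristic $p$. Fix $\varpi$ with $\varpi^2=\pi$. Let $R_m$ be the unramified extension of $R$ of degree $m$, and put $\mathcal{O}_m=R_m[\varpi]$.

For a series or a matrix, $\mathrm{ord}$ denotes the exponent of the largest power of $\varpi$ dividing all its coefficients. A family **tends to zero** if, for each $s$, all but finitely many of its members are divisible by $\varpi^s$. Such a family can be summed in any order. This justifies all rearrangements below.

To treat all $k$ at once, we put $k$ into the coefficients. Let $\Lambda$ be the ring of functions $\mathbf{Z}\to R[\varpi]$ which are $p$-adically uniformly continuous on each residue class modulo $q-1$. It is $\varpi$-adically complete. It contains the functions $k\mapsto\binom{k}{l}$, and $k\mapsto a^k$ for $a\in R$ with $a^{q-1}=1$.

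**Definition 2.1.** A series $\sum f_lT^l\in 1+T\Lambda[[T]]$ is **entire** if $\mathrm{ord}(f_l)/l\to\infty$. A family of power series $L(k,T)$, $k\in\mathbf{Z}$, is **$\Lambda$-meromorphic** if there are entire $f,g$ with $L(k,T)=f(k,T)/g(k,T)$ for all $k$.

A **strong family** [12, Definition 3.3] is a quotient of two families in $1+TR[[T]]$ which satisfy the same growth condition uniformly in $k$, and which are uniformly continuous in $k$ for the Gauss norm.

**Lemma 2.2.** *A $\Lambda$-meromorphic family $L(k,T)$ with coefficients in $R$ is a strong family on each residue class modulo $q-1$.*

*Proof.* Write $L=f/g$, and split $f=f'+\varpi f''$, $g=g'+\varpi g''$ according to $R[\varpi]=R\oplus\varpi R$. Then $f'$ and $g'$ are entire with $R$-valued coefficients, and $Lg'=f'$. Modulo any power of $\varpi$, they have only finitely many non-zero coefficients in $\Lambda$. Hence they are uniformly continuous for the Gauss norm on each residue class. $\square$

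Let $t=(t_1,\dots,t_n)$, and let $w=(w_j)_{j\in J}$ be at most countably many further variables. We write $\Lambda[[t,w]]$ for the ring of all formal sums $\sum c_{u,\alpha}t^uw^\alpha$ of monomials, with arbitrary coefficients in $\Lambda$.

**Definition 2.3.** A set of such series is **overconvergent** if there are $b>0$ and $c\ge0$ such that all its members satisfy

$$\mathrm{ord}\,c_{u,\alpha}\ge b|u|-c\qquad\text{for all }u,\alpha,$$

where $|u|=u_1+\dots+u_n$. A matrix is overconvergent if its set of entries is. A square matrix with an at most countable index set is **nuclear** if its columns tend to zero.

Products and traces of nuclear matrices are defined by the usual sums. The trace is additive for direct sums and multiplicative for tensor products. The pairwise sums and products of members of two overconvergent sets again form overconvergent sets. For products of unbounded length, we use the following lemma.

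**Lemma 2.4.** *If the members of an overconvergent set are divisible by $\varpi$, then the $\varpi$-adically closed $\Lambda$-algebra that they generate is an overconvergent set.*

*Proof.* Since $\mathrm{ord}\,c_{u,\alpha}\ge1$, we have $(1+c)\,\mathrm{ord}\,c_{u,\alpha}\ge b|u|$. The series satisfying this last inequality form a closed $\Lambda$-algebra. $\square$

We now express the objects of Theorem 1.1 by matrices. Let $A_0$ be the $\pi$-adic completion of $R[X_1,\dots,X_n]$. The $R$-algebra endomorphism $\sigma$ of $A_0$ is given by overconvergent series $\sigma(X_i)\equiv X_i^q\pmod\pi$. In a formal basis, a nuclear $\sigma$-module is a map $v\mapsto Bv^\sigma$ on the module of all columns with entries in $A_0$, where $B(X)$ is a nuclear matrix. It is overconvergent if the basis can be chosen with $B$ overconvergent, and as in [12] we then use only such bases.

The series $\sigma(X_i)$ define a map $\sigma:\mathcal{O}_m^n\to\mathcal{O}_m^n$. If $x\equiv x'\pmod{\varpi^s}$ with $s\ge1$, then $\sigma x\equiv\sigma x'\pmod{\varpi^{s+1}}$. Hence $\sigma^m$ has exactly one fixed point in each residue class modulo $\varpi$. These fixed points are the Teichmüller liftings of the points of $\mathbf{F}_{q^m}^n$. Let $\Gamma_m(\sigma)$ be the set of them. Taking the logarithm of the Euler product which defines the L-function gives

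$$(2.1)\qquad L(B,T)=\exp\Big(\sum_{m\ge1}\frac{T^m}{m}\sum_{x\in\Gamma_m(\sigma)}\mathrm{Tr}\big(B(x)B(\sigma x)\cdots B(\sigma^{m-1}x)\big)\Big)\in R[[T]].$$

The $\sigma$-module $\phi$ is **ordinary at the slope zero side**, with unit root part of rank $h$, if its matrix can be taken in the form [12, (6.1)]

$$(2.2)\qquad B=\begin{pmatrix}B_{00}&\pi B_{01}\\ B_{10}&\pi B_{11}\end{pmatrix},$$

where $B_{00}$ is an $h\times h$ matrix whose reduction is invertible at every point of $\bar{\mathbf{F}}_q^n$. A polynomial without zeros is constant, so

$$(2.3)\qquad \det B_{00}\equiv a\pmod\pi,\qquad a\in R,\quad a^{q-1}=1.$$

The map $v\mapsto(B_{10}+\pi B_{11}v^\sigma)(B_{00}+\pi B_{01}v^\sigma)^{-1}$ is $\pi$-adically contracting, and so has a unique fixed point $v$ with entries in $A_0$. It satisfies

$$(2.4)\qquad BV^\sigma=VP,\qquad\text{where}\quad V=\begin{pmatrix}I_h\\ v\end{pmatrix},\quad P=B_{00}+\pi B_{01}v^\sigma.$$

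The columns of $V$ span the **unit root part** $\phi_{\mathrm{unit}}$, and $P$ is its matrix. In general $P$ is not overconvergent.

## 3. The Dwork trace formula

Let $\Gamma_m$ be the set of $\zeta\in R_m^n$ with $\zeta^{q^m}=\zeta$. For a nuclear overconvergent matrix $E(t)$ over $\Lambda[[t]]$, put

$$E^{(m)}(\zeta)=E(\zeta)E(\zeta^q)\cdots E(\zeta^{q^{m-1}}),\qquad L_q(E,T)=\exp\Big(\sum_{m\ge1}\frac{T^m}{m}\sum_{\zeta\in\Gamma_m}\mathrm{Tr}\,E^{(m)}(\zeta)\Big).$$

This is (2.1) for the $q$-th power lifting, with a parameter $k$. The next proof is the classical argument of Dwork [2] and Serre [9]; see [10] for infinite rank.

**Proposition 3.1.** *The family $L_q(E,T)$ is $\Lambda$-meromorphic.*

*Proof.* Sort the points $\zeta$ according to which of their coordinates vanish. Setting some variables equal to zero preserves the hypotheses on $E$. So it suffices to treat, for every $n\ge0$, the sum over the set $\Gamma_m^*$ of points with no zero coordinate.

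Write $E=\sum E_dt^d$, with $E_d=0$ for $d\notin\mathbf{Z}_{\ge0}^n$. Define a matrix over $\Lambda$ by

$$\Theta_{(u,i),(v,j)}=(E_{qv-u})_{ij},\qquad u,v\in\mathbf{Z}_{\ge0}^n.$$

We have $\mathrm{ord}(E_d)_{ij}\ge b|d|-c$ and $\mathrm{ord}(E_d)_{ij}\ge o_j$, with real numbers $o_j\to\infty$. Averaging these two bounds gives

$$\mathrm{ord}\,\Theta_{(u,i),(v,j)}\ge\nu(v,j)+\tfrac b2(|v|-|u|),\qquad \nu(v,j)=\tfrac12\big((q-1)b|v|+o_j-c\big)\to\infty.$$

In a product of entries along a closed cycle of indices, the terms $|v|-|u|$ cancel. So the order of such a product, or of a principal minor, is at least the sum of $\nu$ over its indices. Thus the usual expansions of $\mathrm{Tr}\,\Theta^m$ and $\det(I-T\Theta)$ converge. The coefficient of $T^l$ in the determinant has order at least the sum of the $l$ smallest values of $\nu$, so the determinant is entire. Passing to the limit from finite principal submatrices, we get

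$$\det(I-T\Theta)=\exp\Big(-\sum_{m\ge1}\frac{T^m}{m}\mathrm{Tr}\,\Theta^m\Big).$$

By orthogonality of characters,

$$\sum_{\zeta\in\Gamma_m^*}\mathrm{Tr}\,E^{(m)}(\zeta)=(q^m-1)^n\sum\mathrm{Tr}(E_{d_0}\cdots E_{d_{m-1}}),$$

where the last sum is over the $d_i\in\mathbf{Z}_{\ge0}^n$ such that $q^m-1$ divides $\sum q^id_i$. The equations $d_i=qu_{i+1}-u_i$, $i\in\mathbf{Z}/m$, have the unique rational solution

$$u_i=(q^m-1)^{-1}\sum_{l=0}^{m-1}q^ld_{i+l}.$$

This solution is non-negative. It is integral exactly when $u_0$ is, that is, when the divisibility condition holds. So the sum over the $d_i$ equals $\mathrm{Tr}\,\Theta^m$. The contribution of the sets $\Gamma_m^*$ to $L_q(E,T)$ is therefore

$$\prod_{i=0}^n\det(I-q^iT\Theta)^{(-1)^{n-i+1}\binom ni},$$

which is $\Lambda$-meromorphic. $\square$

## 4. Contractions and their traces

Let $\mathcal{O}$ be one of the rings $\mathcal{O}_m$ or $\Lambda[[t]]$, and put $S=\mathcal{O}[[w]]$. We write $[w^\alpha]g$ for the coefficient of $w^\alpha$ in $g\in S$.

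**Definition 4.1.** A **contraction** over $\mathcal{O}$ is a family $F=(F_j)_{j\in J}$ of elements of $\varpi S$ which tends to zero. A **point** is a contraction whose components lie in $\mathcal{O}$.

The monomials $F^\alpha$ in a contraction tend to zero. Indeed, if $F^\alpha\not\equiv0\pmod{\varpi^s}$, then it has fewer than $s$ factors, all taken from the finitely many $F_j\not\equiv0\pmod{\varpi^s}$. Hence the substitution

$$g=\sum g_\alpha w^\alpha\longmapsto g\circ F=\sum g_\alpha F^\alpha$$

is a well defined $\mathcal{O}$-algebra endomorphism of $S$. In particular, contractions can be composed, composition is associative, and series can be evaluated at points. If two points are congruent modulo $\varpi^s$, their images under $F$ are congruent modulo $\varpi^{s+1}$. The space of points is complete, so $F$ has a unique fixed point.

For a nuclear matrix $W$ over $S$, let $U(W,F)$ be the matrix over $\mathcal{O}$ of the operator $g\mapsto W\cdot(g\circ F)$ on columns with entries in $S$. That is,

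$$U(W,F)_{(i,\beta),(j,\alpha)}=[w^\beta](W_{ij}F^\alpha).$$

It is nuclear, since both the columns of $W$ and the $F^\alpha$ tend to zero. Composing two such operators gives

$$(4.1)\qquad U(W,F)\,U(W',F')=U\big(W\cdot(W'\circ F),\,F'\circ F\big).$$

Take for $W$ the scalar $1$, and list the index $\alpha=0$ first. Since $F^0=1$ and all other $F^\alpha$ are divisible by $\varpi$, we have

$$(4.2)\qquad U(1,F)=\begin{pmatrix}1&*\\0&N\end{pmatrix},\qquad N\equiv0\pmod\varpi.$$

**Lemma 4.2.** *If $\xi$ is the fixed point of $F$, then*

$$\mathrm{Tr}\,U(W,F)=\mathrm{Tr}\,W(\xi)\cdot\mathrm{Tr}\,U(1,F).$$

*Proof.* For $g\in S$, put $\tau(g)=\sum_\alpha[w^\alpha](gF^\alpha)$. Then $\mathrm{Tr}\,U(W,F)=\tau(\mathrm{Tr}\,W)$. So we must show that the $\mathcal{O}$-linear form $\delta(g)=\tau(g)-g(\xi)\tau(1)$ is zero. Writing $\alpha=\beta+\gamma$, we find

$$\tau(g)=\sum_{\beta,\gamma}g_\gamma\,[w^\beta]F^{\beta+\gamma}=\sum_\beta[w^\beta]\big((g\circ F)F^\beta\big)=\tau(g\circ F).$$

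As $F(\xi)=\xi$, it follows that $\delta(g)=\delta(g\circ F)$. But $g\circ F\in\mathcal{O}+\varpi S$, and $\delta$ vanishes on $\mathcal{O}$. Therefore $\delta(S)\subset\varpi\,\delta(S)$. Iterating gives $\delta(S)\subset\bigcap_s\varpi^s\mathcal{O}=0$. $\square$

Now let $F(t,w)$ be an overconvergent contraction over $\Lambda[[t]]$, and let $W(t,w)$ be a nuclear overconvergent matrix. Put $E=U(W,F)$, let $N$ be as in (4.2), and define matrices over $\Lambda[[t]]$ by

$$E_+=\bigoplus_{l\ge0\ \mathrm{even}}E\otimes N^{\otimes l},\qquad E_-=\bigoplus_{l\ge0\ \mathrm{odd}}E\otimes N^{\otimes l}.$$

**Theorem 4.3.** *The matrices $E_\pm$ are nuclear and overconvergent. Fix $k\in\mathbf{Z}$ and $\zeta\in\Gamma_m$, and put $\zeta_i=\zeta^{q^i}$. There are unique points $\xi_i$ over $\mathcal{O}_m$, $i\in\mathbf{Z}/m$, with $\xi_{i+1}=F(\zeta_i,\xi_i)$. They satisfy*

$$(4.3)\qquad \mathrm{Tr}\big(W(\zeta_0,\xi_0)\cdots W(\zeta_{m-1},\xi_{m-1})\big)=\mathrm{Tr}\,E_+^{(m)}(\zeta)-\mathrm{Tr}\,E_-^{(m)}(\zeta).$$

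*Proof.* By Lemma 2.4, the $F^\alpha$ form an overconvergent set. So $E$ and $N$ are overconvergent. The same lemma, applied to the entries of $N$, shows that $E_\pm$ are overconvergent. They are nuclear because $E\otimes N^{\otimes l}$ is nuclear and divisible by $\varpi^l$.

Evaluation at $k$ and $t=\zeta_i$ is a ring homomorphism on overconvergent series, and it does not lower orders. So each $F(\zeta_i,\cdot)$ is a contraction over $\mathcal{O}_m$, and $E(\zeta_i)=U(W(\zeta_i,\cdot),F(\zeta_i,\cdot))$. The condition on the $\xi_i$ says that $\xi_0$ is the fixed point of

$$F_\zeta=F(\zeta_{m-1},\cdot)\circ\cdots\circ F(\zeta_0,\cdot),$$

and that the other $\xi_i$ are its successive images. By (4.1), we have $E^{(m)}(\zeta)=U(W_\zeta,F_\zeta)$ for a nuclear matrix $W_\zeta$ whose value at $\xi_0$ is the product on the left of (4.3). By (4.1) and (4.2), we have $\mathrm{Tr}\,U(1,F_\zeta)=1+\mathrm{Tr}\,N^{(m)}(\zeta)$. Lemma 4.2 now gives

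$$\mathrm{Tr}\,W_\zeta(\xi_0)=\frac{\mathrm{Tr}\,E^{(m)}(\zeta)}{1+\mathrm{Tr}\,N^{(m)}(\zeta)}=\sum_{l\ge0}(-1)^l\,\mathrm{Tr}\,(E\otimes N^{\otimes l})^{(m)}(\zeta).$$

This is (4.3). $\square$

## 5. The unit root L-function

We prove Theorems 1.1 and 1.2. Let $B$ be the matrix (2.2) of $\phi$, with $h=1$. Let $C$ be a nuclear overconvergent matrix of $\psi$.

Take $w=(y,z)$, where $y$ consists of $n$ variables and $z$ is a row of variables indexed by the rows of $B_{10}$. Put $x=t+\varpi y$. Define a series $\lambda$ and a family $F=(F_y,F_z)$ by the two equations

$$(5.1)\qquad \sigma(x)=t^q+\varpi F_y,\qquad (1,\varpi z)\,B(x)=\lambda\cdot(1,\varpi F_z).$$

Explicitly,

$$\lambda=B_{00}(x)+\varpi zB_{10}(x),\qquad F_y=\frac{\sigma(x)-t^q}{\varpi},\qquad F_z=\varpi\lambda^{-1}\big(B_{01}(x)+\varpi zB_{11}(x)\big).$$

The entries of $zB_{10}(x)$ and $zB_{11}(x)$ are formal series, linear in $z$. By (2.3), we have $\lambda=a(1+\mu)$ with $\mu\equiv0\pmod\varpi$. So $\lambda$ is invertible, and its integer powers are the specializations of a single series

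$$(5.2)\qquad \lambda^k=a^k\sum_{l\ge0}\binom kl\mu^l\in\Lambda[[t,w]].$$

Put $W=\lambda^kC(x)$.

**Lemma 5.1.** *The family $F$ is an overconvergent contraction. The matrix $W$ is nuclear and overconvergent.*

*Proof.* For $G=\sum G_uX^u$, the coefficient of $t^uy^\beta$ in $G(t+\varpi y)$ is $\binom{u+\beta}{\beta}\varpi^{|\beta|}G_{u+\beta}$. So the substitution $X=x$ preserves overconvergence and does not lower orders. Thus $F_y$, $\mu$, $C(x)$ and $B_{01}(x)+\varpi zB_{11}(x)$ are overconvergent. By (5.2) and Lemma 2.4, so are $\lambda^k$ and $\lambda^{-1}$. Hence $F$ and $W$ are overconvergent, and $W$ is nuclear because $C$ is.

Since $\varpi$ divides $q$, we have $\sigma(x)\equiv(t+\varpi y)^q\equiv t^q\pmod{\varpi^2}$. So $\varpi$ divides $F_y$. It visibly divides $F_z$. The components of $F_z$ tend to zero because the columns of $B$ do. $\square$

Theorem 4.3 therefore applies. Fix $\zeta\in\Gamma_m$, and write its points as $\xi_i=(y_i,z_i)$. Put $x_i=\zeta_i+\varpi y_i$ and $\lambda_i=\lambda(\zeta_i,\xi_i)$.

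**Lemma 5.2.** *The map $\zeta\mapsto x_0$ is a bijection from $\Gamma_m$ to $\Gamma_m(\sigma)$, and $x_i=\sigma^ix_0$. Moreover, there is $\eta_0\equiv1\pmod\varpi$ such that*

$$\lambda_0\cdots\lambda_{m-1}=\eta_0\,P(x_0)\cdots P(x_{m-1})\,\eta_0^{-1}.$$

*Proof.* Put $r_i=(1,\varpi z_i)$. Evaluating (5.1) at $(\zeta_i,\xi_i)$ gives

$$\sigma x_i=x_{i+1},\qquad r_iB(x_i)=\lambda_ir_{i+1}\qquad(i\in\mathbf{Z}/m).$$

So $x_0$ is the fixed point of $\sigma^m$ in the residue class of $\zeta$. This proves the first assertion.

Let $V$ be as in (2.4). The entries of $r_i$ tend to zero, so $\eta_i=r_iV(x_i)$ is defined, and $\eta_i\equiv1\pmod\varpi$. By (2.4),

$$\lambda_i\eta_{i+1}=r_iB(x_i)V(x_{i+1})=\eta_iP(x_i).$$

Thus $\lambda_i=\eta_iP(x_i)\eta_{i+1}^{-1}$, and the product telescopes. $\square$

*Proof of Theorems 1.1 and 1.2.* Since $h=1$, the factors $\eta_0^{\pm1}$ cancel. The left side of (4.3) is therefore

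$$\big(P(x_0)\cdots P(x_{m-1})\big)^k\;\mathrm{Tr}\big(C(x_0)\cdots C(x_{m-1})\big).$$

This is the term of (2.1) at $x_0\in\Gamma_m(\sigma)$ for the matrix $P^kC$ of $\psi\otimes\phi_{\mathrm{unit}}^{\otimes k}$. Summing (4.3) over $\zeta\in\Gamma_m$ for each $m$, we obtain

$$L(\psi\otimes\phi_{\mathrm{unit}}^{\otimes k},T)=\frac{L_q(E_+,T)}{L_q(E_-,T)}\qquad\text{for all }k\in\mathbf{Z}.$$

This is Theorem 1.2. The right side is $\Lambda$-meromorphic by Proposition 3.1, and Lemma 2.2 then gives Theorem 1.1. $\square$

## 6. Unit root parts of higher rank

*Proof of Theorem 1.3.* Let $h$ be arbitrary. In section 5, take for $z$ a matrix of variables with $h$ rows, and read $(1,\varpi z)$ as $(I_h,\varpi z)$. Then $\lambda$ is an $h\times h$ matrix. By (2.3), we have $\det\lambda\equiv a\pmod\varpi$. So $(\det\lambda)^{-1}$ is overconvergent by Lemma 2.4, and $\lambda^{-1}$ is overconvergent by Cramer's rule. The proof of Lemma 5.1 now shows that $F$ is an overconvergent contraction. Lemma 5.2 and its proof hold as written, the $\eta_i$ being $h\times h$ matrices.

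Let $\rho$ be a matrix representation of $\mathrm{GL}_h$ given by integral polynomials in the matrix entries and the inverse of the determinant. Then $W=\rho(\lambda)\otimes C(x)$ is nuclear and overconvergent. Put $Q=P(x_0)\cdots P(x_{m-1})$. By Lemma 5.2, the left side of (4.3) equals

$$\mathrm{Tr}\,\rho(Q)\cdot\mathrm{Tr}\big(C(x_0)\cdots C(x_{m-1})\big).$$

Theorem 4.3 and Proposition 3.1 show that $L(\rho(P)\otimes C,T)$ is meromorphic.

The function $L(\psi\otimes\phi_{\mathrm{unit}}^k,T)$ is obtained by using $\mathrm{Tr}(Q^k)$ in place of $\mathrm{Tr}\,\rho(Q)$. By Newton's identities, $Q\mapsto\mathrm{Tr}(Q^k)$ is a finite integral combination of functions $Q\mapsto\mathrm{Tr}\,\rho(Q)$. Here each $\rho$ is a tensor product of exterior powers of the standard representation if $k\ge0$, and of its dual if $k<0$. Thus $L(\psi\otimes\phi_{\mathrm{unit}}^k,T)$ is a finite product of integer powers of meromorphic functions. $\square$
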